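\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sT}{\mathcal{T}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}

\title[Acyclic branchings and orders on cusps]{On acyclic branchings, quasicocycles, and invariant orders on cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Recent work of Hall shows that an invariant total order on the cusps of a hyperbolic $3$-manifold induces an acyclic cooriented branching on every essential ideal triangulation, and leaves open whether every acyclic branching arises in this way \cite{Hall}. We show that every orientable cusped hyperbolic $3$-manifold has an acyclic branching that is induced by no invariant order. The main step is to construct ideal triangulations all of whose edges are long, as measured by a quasicocycle. As a further application, we prove that the cusps have an invariant order if and only if every essential ideal triangulation has an acyclic branching.
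\end{abstract}

\maketitle

\begin{definition}
Let a group $G$ act on a set $\Delta$. An invariant order on $\Delta$ is a strict total order $<$ such that $x<y$ implies $gx<gy$ for all $g\in G$.
\end{definition}

When $G$ acts on itself by left multiplication, this is a left-ordering. Throughout, $M$ is a compact, connected, orientable $3$-manifold with nonempty boundary whose interior has a complete hyperbolic metric of finite volume. We write $G=\pi_1(M)$, and $\Delta$ for the set of boundary components of the universal cover $\wt M$. The elements of $\Delta$ are called cusps, and are identified with the parabolic fixed points of $G$.

By a theorem of Boyer, Rolfsen and Wiest, $G$ is always left-orderable \cite[Theorem 1.1]{BRW}. Ordering $\Delta$ is more delicate. It is possible exactly when each peripheral subgroup is convex in some left-ordering of $G$ (see \cite[Section 2.4]{Hall}), a condition that arises in the study of slope detection and Dehn surgery \cite{BC}. Hall relates this condition to ideal triangulations, and we begin with his terminology.

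Let $\sT$ be an ideal triangulation of $M$. The edges of its lift $\wt\sT$ form a graph with vertex set $\Delta$, and $\sT$ is essential if no edge joins a cusp to itself. A cooriented branching on $\sT$ is a smoothing of the dual spine to a cooriented branched surface. Equivalently, it is an orientation of the edges of $\sT$ that creates no directed cycle in any tetrahedron \cite[Section 2.3]{Hall} (compare \cite{Dunfield}). We use the second description.

\begin{definition}
A cooriented branching on $\sT$ is acyclic if the edges of $\wt\sT$ contain no directed cycle. An order on $\Delta$ is compatible with the branching if each edge of $\wt\sT$ points from a smaller cusp to a larger one.
\end{definition}

An invariant order is compatible with an acyclic branching on each essential triangulation: direct every edge towards its larger end. In the other direction, Hall shows that a branching which fully carries a cooriented taut lamination is acyclic, and he constructs a compatible invariant order for the branchings of an edge-orientable veering triangulation. He leaves open whether an acyclic branching always has a compatible invariant order \cite[Section 2.3]{Hall}. Our main result says that this fails in every manifold.

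\begin{theorem}\label{thm:main}
Every $M$ has an ideal triangulation with an acyclic cooriented branching that is compatible with no invariant order on $\Delta$.
\end{theorem}

Since these branchings cannot come from an order, their acyclicity has to be certified in another way.

\begin{definition}
A quasicocycle of defect at most $D$ is a $G$-invariant function $q\colon\Delta\times\Delta\to\bR$ such that, for all $x,y,z\in\Delta$,
\[q(x,y)=-q(y,x)\quad\text{and}\quad|q(x,y)+q(y,z)-q(x,z)|\le D.\]
\end{definition}

If $|q|>D$ on every edge of $\wt\sT$, then the sign of $q$ is an acyclic branching. Edge orientations and cochains with bounded coboundary are related in a similar way in \cite{Calegari}. The difficulty is to find such a triangulation.

\begin{theorem}\label{thm:long}
Let $q$ be a quasicocycle of defect at most $D$, and suppose that $q(z,\gamma z)>D$ for some $z\in\Delta$ and $\gamma\in G$. Let $E$ be a finite set of pairs of distinct cusps. Then $M$ has an ideal triangulation $\sT$ such that
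\begin{itemize}
\item[(1)] each pair in $E$ is joined by an edge of $\wt\sT$, and
\item[(2)] if an edge of $\wt\sT$ joins $x$ to $y$, then either $|q(x,y)|>D$ or $\{x,y\}$ is a translate of a pair in $E$.
\end{itemize}
\end{theorem}

The closest earlier result is due to Kalelkar, Schleimer and Segerman \cite{KSS}. They construct triangulations in which no edge joins two cusps with the same label, for a given equivariant labelling with infinitely many values. The idea of sending thin fingers from one complementary region of a spine to separate two others is taken from their work. In their setting the forbidden pairs form an equivalence relation. Here they do not, and we must control the value of $q$ along the whole length of each finger.

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:long} in Section \ref{sec:quasi}, and prove Theorem \ref{thm:long} in Section \ref{sec:long}. Theorem \ref{thm:main} shows that a single acyclic branching says nothing about the orderability of $\Delta$. Taken over all essential triangulations, however, acyclic branchings detect it exactly.

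\begin{theorem}\label{thm:all}
There is an invariant order on $\Delta$ if and only if every essential ideal triangulation of $M$ has an acyclic cooriented branching.
\end{theorem}

Combining these results with work of Clay and Watson gives explicit manifolds in which the existence of an acyclic branching depends on the triangulation.

\begin{theorem}\label{thm:pretzel}
Let $M$ be the exterior of the $(-2,3,n)$-pretzel knot, with $n\ge7$ odd. Then $\Delta$ has no invariant order. One essential ideal triangulation of $M$ has an acyclic cooriented branching, and another has none.
\end{theorem}

These two theorems are proved in Section \ref{sec:orders}. We do not claim that our branchings carry essential laminations, so Theorem \ref{thm:main} does not decide whether a branching that fully carries a taut lamination has a compatible invariant order. Our argument also does not show that acyclicity can be dropped from Theorem \ref{thm:all}.

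\begin{question}
If every essential ideal triangulation of $M$ has a cooriented branching, must $\Delta$ have an invariant order?
\end{question}

\section{A reduction of Theorem \ref{thm:main} to quasicocycles}\label{sec:quasi}

The following estimate is the source of acyclicity.

\begin{lemma}\label{lem:path}
Let $q$ be a quasicocycle of defect at most $D$. If $n\ge1$ and $q(x_{i-1},x_i)>D$ for $1\le i\le n$, then
\[q(x_0,x_n)\ge D+\sum_{i=1}^n\big(q(x_{i-1},x_i)-D\big)>D.\]
In particular, $x_n\ne x_0$.
\end{lemma}

\begin{proof}
Induct on $n$, using $q(x_0,x_n)\ge q(x_0,x_{n-1})+q(x_{n-1},x_n)-D$. The last claim holds because $q(x_0,x_0)=0$.
\end{proof}

Our quasicocycles come from integrating a differential form along geodesics, a construction of Barge and Ghys \cite{BG}.

\begin{proposition}\label{prp:form}
Let $a,b\in G$ be loxodromic elements whose closed geodesics have different images in $M$, and let $x\in\Delta$. Then there is a quasicocycle $q$ such that $q(x,a^Nx)\to+\infty$ and $q(x,b^Nx)\to-\infty$ as $N\to\infty$.
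\end{proposition}

\begin{proof}
Write $c_a$ and $c_b$ for the oriented closed geodesics. Their images meet in finitely many points, and each has finitely many self-crossings. So each passes through a small ball that misses the other and meets it in a single arc, always traversed in the same direction. Using bump functions in these balls, choose a compactly supported smooth $1$-form $\omega$ on the interior of $M$ with
\[\int_{c_a}\omega>0>\int_{c_b}\omega.\]

Lift $\omega$ to $\bH^3$. For $u,v\in\bH^3\cup\Delta$, let $q(u,v)$ be the integral of $\omega$ along the geodesic from $u$ to $v$, with $q(u,u)=0$. This is finite because $\omega$ vanishes on a horoball about each cusp. It is $G$-invariant and antisymmetric. A geodesic triangle has area at most $\pi$, so Stokes' theorem gives
\[|q(u,v)+q(v,w)-q(u,w)|\le D,\qquad D=\pi\|d\omega\|_\infty.\]

Let $o$ be a point on the axis of $a$. Then $q(o,a^No)=N\int_{c_a}\omega$ and $q(a^No,a^Nx)=-q(x,o)$. Applying the last inequality twice to the points $x,o,a^No,a^Nx$ yields
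\[\Big|q(x,a^Nx)-N\int_{c_a}\omega\Big|\le2D.\]
The same holds for $b$, and the restriction of $q$ to $\Delta\times\Delta$ is the required quasicocycle.
\end{proof}

We apply this to two elements that must move a given cusp in the same direction in every invariant order.

\begin{lemma}\label{lem:pair}
For each $x\in\Delta$ there are loxodromic elements $a,b\in G$, whose closed geodesics have different images, such that $ba^{-1}$ fixes $x$.
\end{lemma}

\begin{proof}
Work in the upper half-space model with $x=\infty$, normalised so that $G$ contains $p\colon w\mapsto w+1$. Choose $g\in G$ with $gx\ne x$, and represent it by a matrix in $SL_2(\mathbb{C})$ with trace $t$ and lower left entry $c\ne0$. Then $p^mg$ has trace $t+mc$, so it is loxodromic for large $m$. Its fixed points are at Euclidean distance
\[\frac{|(t+mc)^2-4|^{1/2}}{|c|}\]
from each other, and this tends to infinity with $m$. The axes of these elements therefore reach arbitrarily far into the horoballs at $x$, so the closed geodesics do not all lie in one compact set. Choose two of the elements whose closed geodesics have different images.
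\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in\Delta$. Take $a,b$ from Lemma \ref{lem:pair}, and a quasicocycle $q$ from Proposition \ref{prp:form}, of defect at most $D$. Choose $N\ge1$ with
\[q(x,a^Nx)>D\quad\text{and}\quad q(x,b^Nx)<-D.\]
Apply Theorem \ref{thm:long} with $z=x$, $\gamma=a^N$, and $E$ consisting of the pairs $\{x,a^Nx\}$ and $\{x,b^Nx\}$. In the resulting triangulation $\sT$, every edge satisfies $|q|>D$.

Direct an edge of $\wt\sT$ from $u$ to $v$ when $q(u,v)>0$. This rule is $G$-invariant, and by Lemma \ref{lem:path} it creates no directed cycle. So it defines an acyclic cooriented branching on $\sT$. There is an edge directed from $x$ to $a^Nx$, and an edge directed from $b^Nx$ to $x$.

Suppose that $<$ is a compatible invariant order, so that $b^Nx<x<a^Nx$. If $ax\le x$, then invariance gives $a^Nx\le\dots\le ax\le x$, which is false. Hence $x<ax$. Applying $ba^{-1}$, which fixes $x$, gives $x<bx$. It follows that $x<bx<\dots<b^Nx$, a contradiction.
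\end{proof}

\begin{remark}
The proof does not require $\Delta$ to be unorderable. For example, the cusps of the figure-eight knot exterior do have an invariant order \cite[Section 2.4]{Hall}, but no such order is compatible with the branching above.
\end{remark}

\section{The proof of Theorem \ref{thm:long}}\label{sec:long}

Call two cusps $x,y$ \emph{far} if $|q(x,y)|>D$ or $\{x,y\}$ is a translate of a pair in $E$. This relation is symmetric and $G$-invariant, and no cusp is far from itself. By Lemma \ref{lem:path} and invariance, the cusps $\gamma^kz$ for $k\in\bZ$ are pairwise far. Moreover, $q(z,\gamma^kz)$ has the sign of $k$ and tends to $\pm\infty$ as $k\to\pm\infty$.

Given a simplicial triangulation of $M$, cone off each boundary component to obtain a simplicial complex $K$. Do the same in $\wt M$ to obtain $\wt K$. The cone points are the \emph{ideal} vertices, and those of $\wt K$ are identified with $\Delta$. All other vertices are \emph{material}. The group $G$ acts freely on the simplices of $\wt K$ other than the ideal vertices. A \emph{gallery} is a sequence of tetrahedra in which consecutive terms are distinct and share a triangle, and a set of tetrahedra is \emph{connected} if any two of its members are joined by a gallery within it.

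A \emph{labelling} is a pair $(K',F)$, where $K'$ is a subdivision of $K$ and $F$ is a forest in the $1$-skeleton of $K'$ that contains all ideal vertices, exactly one in each component. Each component of the preimage $\wt F$ then contains exactly one cusp, and we call this cusp the \emph{label} of each vertex in the component. Vertices outside $\wt F$ are unlabelled. The labelling is \emph{admissible} if every edge of $\wt K'$ that has both ends labelled, and is not in $\wt F$, has far labels at its ends. No edge of $K$ joins two ideal vertices, so taking $K'=K$ and $F$ to be the set of ideal vertices gives an admissible labelling.

We will enlarge this labelling until every vertex is labelled, and then merge the dual cells along $F$. The two lemmas needed are proved at the end of the section. In the first, for tetrahedra $s,s'$ of $\wt K$ that share a triangle, $U(s,s')$ denotes the union of the interiors of $s$, of $s'$ and of that triangle. No tetrahedron of $\wt K$ other than $s$ and $s'$ meets $U(s,s')$.

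\begin{lemma}\label{lem:spread}
Let $(K',F)$ be admissible. Let $s,s'$ be tetrahedra of $\wt K$ that share a triangle, and let $v$ be the vertex of $s'$ not in $s$. Suppose that $s$ contains a vertex labelled $x$, and that every label occurring in $s\cup s'$ is equal to $x$ or far from $x$. Then we can subdivide $K'$ and enlarge $F$, keeping the labelling admissible, so that:
\begin{itemize}
\item[(1)] the new vertices are the translates of finitely many points of $U(s,s')$, and these points are labelled $x$;
\item[(2)] all old edges remain, every new edge has a new endpoint, and no old vertex gains or changes a label;
\item[(3)] $s'$ contains a vertex labelled $x$ that is equal or adjacent to $v$;
\item[(4)] if $v$ is material and the label $x$ did not occur in $s'$ before, then exactly one new vertex is adjacent to $v$, and it is labelled $x$.
\end{itemize}
\end{lemma}

We call this operation \emph{spreading $x$ from $s$ to $s'$}.

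\begin{lemma}\label{lem:spine}
Let $(K',F)$ be an admissible labelling in which every vertex is labelled. Then $M$ has an ideal triangulation $\sT$ such that two cusps are joined by an edge of $\wt\sT$ if and only if they label the ends of an edge of $\wt K'$ that is not in $\wt F$.
\end{lemma}

It therefore suffices to construct an admissible labelling of all vertices in which each pair in $E$ labels the ends of some edge. We do this in four steps.

\subsection*{Choosing the triangulation}
For each $e\in E$, choose a path $\wt c_e$ in $\wt M$ that joins the two cusps of $e$ and meets $\partial\wt M$ only at its ends. For each sign $\pm$, choose a point $o_\pm$ on the boundary component $z$, and a path from $o_\pm$ to $\gamma o_\pm$ that meets $\partial\wt M$ only at its ends. Let $\wt c_\pm$ be the union of the translates of this path under $\langle\gamma\rangle$. By general position, we may assume that the $\wt c_e$ project to embedded arcs in $M$, that $\wt c_+$ and $\wt c_-$ project to simple closed curves, and that all of these are pairwise disjoint.

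Choose disjoint regular neighbourhoods of these arcs and curves. Triangulate $M$ so finely that a tetrahedron meeting one of them lies in its neighbourhood. This determines $K$.

For each index $i\in E\cup\{+,-\}$, let the \emph{channel} $Z_i$ consist of the tetrahedra of $\wt M$ that meet $\wt c_i$, together with the cones on those triangles of $\partial\wt M$ that meet $\wt c_i$. The channels have the following properties.
\begin{itemize}
\item[(Z1)] The tetrahedra of $Z_i$ lying in $\wt M$ form a connected set, and each cone in $Z_i$ shares its base with one of them. Each $Z_e$ is finite. Each $Z_\pm$ is invariant under $\langle\gamma\rangle$, with finitely many orbits.
\item[(Z2)] The ideal vertices of $Z_e$ are the two cusps of $e$, and those of $Z_\pm$ are the cusps $\gamma^kz$. So the ideal vertices of a channel are pairwise far.
\item[(Z3)] If $gZ_i$ and $Z_{i'}$ share a material vertex, then $i=i'$. Moreover $g=1$ if $i\in E$, and $g\in\langle\gamma\rangle$ if $i=\pm$.
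\end{itemize}
Property (Z3) holds because the material vertices of $Z_i$ lie in a single component of the preimage of the corresponding neighbourhood.

Choose a finite connected set $\Phi_\pm\subset Z_\pm$ that contains a tetrahedron with vertex $z$, meets every $\langle\gamma\rangle$-orbit in $Z_\pm$, and has a tetrahedron in common with $\gamma\Phi_\pm$.

\subsection*{Choosing routes and heights}
List the material vertices of $K$, indexing them by $j$. By (Z3), for each $j$ there is a sign $\epsilon_j$ such that no lift of the $j$th vertex is a vertex of $Z_{\epsilon_j}$. Choose a gallery $s_0,\dots,s_r$ in $\wt K$, as short as possible, such that $s_0\in Z_{\epsilon_j}$ and $s_r$ contains a lift $v_j$ of the $j$th vertex. Then $r\ge1$, and minimality gives:
\begin{itemize}
\item[(R)] the tetrahedra $s_0,\dots,s_r$ lie in distinct $G$-orbits, only $s_0$ lies in a translate of $Z_{\epsilon_j}$, and only $s_r$ contains a translate of $v_j$.
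\end{itemize}
After translating by a power of $\gamma$, we may assume that $s_0\in\Phi_{\epsilon_j}$. Let $\Sigma_j$ be the finite set consisting of this gallery and all tetrahedra of $\wt K$ that contain $v_j$.

Since $G$ acts freely on the tetrahedra of $\wt K$, we may assign a cusp $\beta(s)$ to each tetrahedron $s$, equivariantly. Define the \emph{height} of a cusp $x$ at $s$ to be
\[h_s(x)=q(x,\beta(s)).\]
Then $h_{gs}(gx)=h_s(x)$. The defect inequality gives $|q(x,y)|\ge|h_s(x)-h_s(y)|-D$, and so
\begin{equation}\label{eq:far}
|h_s(x)-h_s(y)|>2D\quad\Longrightarrow\quad x\text{ and }y\text{ are far}.
\end{equation}

Choose $C_0$ so that $|h_s(x)|\le C_0$ in each of the following cases: $x$ is an ideal vertex of $s$; or $x\in e$ and $s\in Z_e$ for some $e\in E$; or $x=z$ and $s$ lies in $\Phi_+$, $\Phi_-$ or some $\Sigma_j$. Up to the action of $G$ there are only finitely many such pairs $(s,x)$, so $C_0$ exists. Put $C=C_0+D$. For every $k\in\bZ$, the defect inequality gives
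\begin{equation}\label{eq:height}
|h_s(z)-q(z,\gamma^kz)|\le C\quad\text{for }s\in\gamma^k\Phi_\pm\text{ or }s\in\gamma^k\Sigma_j.
\end{equation}

Now choose integers $k_j$ of sign $\epsilon_j$ such that the numbers $a_j=q(z,\gamma^{k_j}z)$ satisfy
\begin{equation}\label{eq:apart}
|a_j|>2C+2D\quad\text{and}\quad|a_j-a_{j'}|>2C+2D\quad\text{for }j\ne j'.
\end{equation}
Note that $a_j$ has sign $\epsilon_j$. Let $n$ be the largest of the $|k_j|$.

\subsection*{Labelling the channels}
For each $e=\{x,y\}\in E$, use (Z1) to choose a gallery in $Z_e$ that starts at a cone with vertex $x$, and ends by entering a cone with vertex $y$ through its base. Spread $x$ along this gallery. By Lemma \ref{lem:spread}(3), the result has an edge whose ends are labelled $x$ and $y$. This edge survives all later steps.

Next, for each sign, spread $z$ between adjacent tetrahedra of the connected set
\[\Phi_\pm\cup\gamma^{\pm1}\Phi_\pm\cup\dots\cup\gamma^{\pm n}\Phi_\pm\]
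until each of its tetrahedra contains a vertex labelled $z$.

To justify these uses of Lemma \ref{lem:spread}, we claim that throughout this step every label occurring in a tetrahedron of a channel $Z_i$ is an ideal vertex of $Z_i$. This is true initially. A new vertex has the form $gp$, where $p\in U(s,s')$ for tetrahedra $s,s'$ of some channel $Z_{i'}$, and the label of $p$ is an ideal vertex of $Z_{i'}$. The only tetrahedra of $\wt K$ that can contain $gp$ are $gs$ and $gs'$. By (Z3), one of these belongs to $Z_i$ only if $i=i'$ and $g$ preserves $Z_i$. This proves the claim, and (Z2) then gives the hypothesis of Lemma \ref{lem:spread}.

\subsection*{Labelling the material vertices}
We treat the indices $j$ one at a time. At stage $j$, replace the gallery $s_0,\dots,s_r$, the vertex $v_j$ and the set $\Sigma_j$ by their translates under $\gamma^{k_j}$, keeping the same names. Then $s_0$ contains a vertex labelled $z$. We spread $z$ along the gallery and then give $v_j$ the label $z$.

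To check that this is allowed, let $u$ be a vertex that was labelled before stage $j$, with label $y$, and let $s$ be a tetrahedron of $\wt K$ containing $u$. By the choice of $C$, equation (\ref{eq:height}) and equivariance, one of the following holds.
\begin{itemize}
\item[(a)] The vertex $u$ is ideal or was created in a translate of some $Z_e$, and $|h_s(y)|\le C$.
\item[(b)] The vertex $u$ was created in a translate of $Z_\pm$ in the previous step. Then $s$ lies in that translate, and $\pm h_s(y)\ge-C$.
\item[(c)] The vertex $u$ was labelled at an earlier stage $j'$, and $|h_s(y)-a_{j'}|\le C$.
\end{itemize}

Now suppose that $s\in\Sigma_j$, so that $|h_s(z)-a_j|\le C$. By (\ref{eq:far}) and (\ref{eq:apart}), the cusp $y$ is far from $z$ in cases (a) and (c), and also in case (b) when the sign is $-\epsilon_j$. In case (b) with sign $\epsilon_j$, the tetrahedron $s$ lies in a translate of $Z_{\epsilon_j}$. By (R) and the choice of $\epsilon_j$ this forces $s=s_0$. Then $y\in\langle\gamma\rangle z$ by the claim of the previous step, so $y$ is equal to $z$ or far from $z$. We have shown:
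\begin{itemize}
\item[($*$)] before stage $j$, every label occurring in $s_0$ is equal to $z$ or far from $z$, and every label occurring in another tetrahedron of $\Sigma_j$ is far from $z$.
\end{itemize}

A vertex created while spreading from $s_{i-1}$ to $s_i$ has the form $gp$, where $p\in U(s_{i-1},s_i)$ is labelled $z$. It can lie only in the tetrahedra $gs_{i-1}$ and $gs_i$ of $\wt K$. By (R), if it lies in a tetrahedron of the gallery, then $g=1$ and its label is $z$. Together with ($*$), this shows that Lemma \ref{lem:spread} applies at each step along the gallery.

By (R) again, a vertex created at a step $i<r$ lies in no tetrahedron of $\wt K$ containing $v_j$. Hence the label $z$ does not occur in $s_r$ before the last step. By Lemma \ref{lem:spread}(4), exactly one vertex created at stage $j$ is adjacent to $v_j$, and it is labelled $z$. Every other labelled neighbour of $v_j$ lies in a tetrahedron of $\Sigma_j$ other than $s_0$, so its label is far from $z$ by ($*$).

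Add to $F$ the image of the edge joining $v_j$ to its one neighbour labelled $z$. No edge joins two translates of $v_j$, because the subdivision of $K$ is simplicial. So the labelling remains admissible, and stage $j$ is complete.

After the last stage every vertex of $K$ is labelled, and every other vertex was labelled when it was created. Lemma \ref{lem:spine} now gives an ideal triangulation in which each edge joins far cusps and each pair in $E$ is joined by an edge. This proves Theorem \ref{thm:long}, apart from the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Since $K$ is simplicial, the five vertices of $s\cup s'$ lie in distinct $G$-orbits. The tetrahedra of $\wt K'$ contained in $s\cup s'$ form a connected set, and they lie in distinct $G$-orbits. Among them, choose a shortest gallery $\sigma_0,\dots,\sigma_m$ such that $\sigma_0$ has a vertex labelled $x$ and $\sigma_m$ contains $v$. Note that $\sigma_m\subset s'$. If $m=0$ we make no change; this cannot happen under the hypothesis of (4).

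Suppose that $m\ge1$. By minimality the $\sigma_i$ are distinct, only $\sigma_0$ has a vertex labelled $x$, and only $\sigma_m$ contains $v$. Put $\tau_i=\sigma_{i-1}\cap\sigma_i$. The interior of $\tau_i$ lies in $U(s,s')$. The vertex of $\sigma_0$ labelled $x$ is the one opposite $\tau_1$; call it $p_0$.

For $i=1,\dots,m$ in turn, perform a stellar subdivision of $\tau_i$ and its translates, and let $p_i$ be the new vertex in $\tau_i$. Subdividing a triangle removes no edges. When $\tau_i$ is subdivided, the two tetrahedra containing it are $\sigma_i$ and the join of $\tau_i$ with $p_{i-1}$. So the new edges join $p_i$ to $p_{i-1}$ and to the four vertices of $\sigma_i$.

Add the images of the edges $p_{i-1}p_i$ to $F$. This attaches a path to $F$ at one of its ends, so $F$ is still a forest with one ideal vertex in each component, and each $p_i$ is labelled $x$. For $i\ge1$, each vertex of $\sigma_i$ is unlabelled or has a label far from $x$. The new labelling is therefore admissible. Statements (1) and (2) are immediate, and (3) holds for the vertex $p_m$.

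For (4), suppose that $gp_i$ is adjacent to $v$, where $i\ge1$. Then $g^{-1}v$ is a vertex of $\wt K$ in $s\cup s'$, so $g^{-1}v=v$. As $v$ is material, $g=1$. Since $v$ is not labelled $x$, it follows that $v\in\sigma_i$, and so $i=m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spine}]
We use two standard facts about spines \cite[Section 1.1]{Matveev}. First, a compact polyhedron $S$ in the interior of $M$ is a spine if $M\smallsetminus S\cong\partial M\times[0,1)$. Second, a spine is called special if it is a simple polyhedron whose $2$-strata are open discs and whose $1$-strata are open intervals, and a special spine is dual to an ideal triangulation, with $2$-strata corresponding to edges.

We also use the following observation. An element of $G$ that preserves a finite set of at least two cusps has a power fixing two cusps. That power is trivial, because a parabolic element has only one fixed point. Since $G$ is torsion-free, the element is trivial.

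No triangle of $K'$ has two edges in $F$. Otherwise the three vertices of a lift would have the same label, and admissibility would put the third edge in $F$ as well. Thus a tetrahedron of $K'$ contains no edge of $F$, one edge, or two opposite edges.

Identify $M$ with the complement in $K'$ of small open neighbourhoods of the ideal vertices. In the cell decomposition dual to $K'$, an edge corresponds to a disc, a material vertex to a ball, and an ideal vertex to a collar of a boundary torus. Let $S$ be the union of the closed discs dual to the edges not in $F$. The discs dual to the edges of $F$ have their boundaries in $S$, and those belonging to any one ball or collar are pairwise disjoint. Cutting $M$ along $S$ therefore gives the collars with balls attached along disjoint discs, in the pattern of the forest $F$. This is homeomorphic to $\partial M\times[0,1]$, so $S$ is a spine.

At the point dual to a tetrahedron, the link of $S$ is the complete graph on four vertices with zero, one or two disjoint edges removed. It is thus the complete graph, a theta graph or a circle. Along the arc dual to a triangle, either three or two discs of $S$ meet. Hence $S$ is simple.

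Let $\wt S$ be the preimage of $S$ in $\wt M$. For a cusp $x$, let $R_x$ be the union of the closed cells dual to vertices labelled $x$. Near a point of $\wt S$, any two local complementary components share a sheet of $\wt S$, and so have different labels. It follows that $R_x$ is an embedded copy of $\bR^2\times[0,1]$, whose frontier is a properly embedded plane $\Pi_x\subset\wt S$. It also follows that a point of $\wt S$ lies in a $2$-stratum if and only if it lies in exactly two of these regions.

Let $f$ be a $2$-stratum of $\wt S$, lying between $R_x$ and $R_y$, and let $c\subset f$ be a polygonal simple closed curve. It bounds discs $B_x\subset\Pi_x$ and $B_y\subset\Pi_y$. We claim that $B_x\subset f$.

Push the interiors of these discs into the interiors of $R_x$ and $R_y$. This gives an embedded sphere that meets $\wt S$ only in $c$, where it crosses $f$. Since $\wt M$ is irreducible, the sphere bounds a compact ball $B$. The set $\Pi_x\smallsetminus B_x$ is connected, misses the sphere and has noncompact closure, so it lies outside $B$. Hence $B_x\subset B$. Any region $R_w$ with $w\ne x,y$ is connected and noncompact and misses the sphere, so it misses $B$. Thus every point of $B_x$ lies only in $R_x$ and $R_y$, and $B_x\subset f$ as claimed.

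So $f$ is a connected open subset of a plane in which every polygonal simple closed curve bounds a disc. It is therefore an open disc. Its stabiliser preserves $\{x,y\}$ and is trivial, so the $2$-strata of $S$ are open discs too.

Suppose that some $1$-stratum of $S$ is a circle. The stabiliser of a lift preserves the set of three adjacent cusps, so the lift is a circle, lying in some $\Pi_x$. A parallel curve just outside it in $\Pi_x$ lies in a $2$-stratum, but bounds a disc in $\Pi_x$ that contains singular points. This contradicts the claim. Hence $S$ is special.

Let $\sT$ be the dual ideal triangulation. An edge of $\wt\sT$ joins the cusps on the two sides of the dual $2$-stratum. These pairs of cusps are exactly the pairs of labels at the ends of edges of $\wt K'$ not in $\wt F$.
\end{proof}

\section{Orders from all triangulations}\label{sec:orders}

The freedom to prescribe $E$ in Theorem \ref{thm:long} lets us test any finite part of an order on a single triangulation.

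\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose that $\Delta$ has an invariant order. As observed by Hall \cite[Section 2.4]{Hall}, directing each edge of an essential triangulation towards its larger end gives a cooriented branching. It is acyclic by transitivity.

For the converse, let $X$ be the set of $G$-invariant ways of directing all pairs of distinct cusps. No element of $G$ interchanges two cusps, so $X$ is a product of two-point sets, one for each orbit of pairs. Give $X$ the product topology, in which it is compact. For each triple $\theta$ of distinct cusps, let $X_\theta\subset X$ be the closed subset on which $\theta$ is not a directed cycle. A point that lies in every $X_\theta$ is a transitive relation, and hence an invariant order. By compactness, it suffices to show that any finitely many of the $X_\theta$ have a common point.

Given finitely many triples, let $E$ be the set of pairs contained in them. Lemma \ref{lem:pair} and Proposition \ref{prp:form} provide a quasicocycle to which Theorem \ref{thm:long} applies. We obtain an essential ideal triangulation $\sT$ in which every pair in $E$ is joined by an edge. By hypothesis, $\sT$ has an acyclic cooriented branching. Two edges of $\wt\sT$ with the same ends must then point the same way. So the branching directs every pair of cusps joined by an edge, invariantly and without cycles. Directing the remaining orbits of pairs arbitrarily gives the required point of $X$.
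\end{proof}

For the examples we use the following result of Clay and Watson \cite[Theorem 11]{CW2011}, which builds on \cite{CW2013}. Let $n\ge5$ be odd, and let $\mu$ and $\lambda$ be the meridian and longitude of the $(-2,3,n)$-pretzel knot. Then, in any left-ordering of the knot group, the elements $\mu^i\lambda^j$ with $j>0$ and $i/j\ge n+10$ all have the same sign.

\begin{proof}[Proof of Theorem \ref{thm:pretzel}]
These knots are hyperbolic for odd $n\ge7$. Suppose that $\Delta$ has an invariant order, and let $x$ be the cusp with stabiliser $\langle\mu,\lambda\rangle\cong\bZ^2$. The elements $\mu^{n+10}\lambda$ and $\mu^{n+11}\lambda$ form a basis of this group, so some positive cone $\sQ\subset\langle\mu,\lambda\rangle$ contains one of them and not the other. Then
\[\sP=\sQ\sqcup\{g\in G\mid x<gx\}\]
is the positive cone of a left-ordering of $G$ in which these two elements have opposite signs. This contradicts the result just quoted, so $\Delta$ has no invariant order.

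By Theorem \ref{thm:all}, some essential ideal triangulation of $M$ has no acyclic cooriented branching. By Theorem \ref{thm:main}, some ideal triangulation does have one, and acyclicity forces that triangulation to be essential.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BG} J. Barge and \'E. Ghys, \emph{Surfaces et cohomologie born\'ee}, Invent. Math. 92 (1988), 509--526.

\bibitem{BC} S. Boyer and A. Clay, \emph{Order-detection of slopes on the boundaries of knot manifolds}, Groups Geom. Dyn. 18 (2024).

\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable $3$-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.

\bibitem{Calegari} D. Calegari, \emph{Bounded cochains on $3$-manifolds}, preprint, 2001.

\bibitem{CW2011} A. Clay and L. Watson, \emph{On cabled knots, Dehn surgery, and left-orderable fundamental groups}, Math. Res. Lett. 18 (2011), 1085--1095.

\bibitem{CW2013} A. Clay and L. Watson, \emph{Left-orderable fundamental groups and Dehn surgery}, Int. Math. Res. Not. (2013), 2862--2890.

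\bibitem{Dunfield} N. Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic $3$-manifolds}, Geom. Topol. 24 (2020), 2075--2125.

\bibitem{Hall} L. Hall, \emph{Three-manifolds that do not admit veering triangulations}, arXiv:2610.37057, 2026.

\bibitem{KSS} T. Kalelkar, S. Schleimer and H. Segerman, \emph{Connecting essential triangulations I: via 2-3 and 0-2 moves}, preprint, 2024.

\bibitem{Matveev} S. Matveev, \emph{Algorithmic topology and classification of $3$-manifolds}, second edition, Springer, 2007.

\end{thebibliography}

\end{document}
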